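\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{A short proof of uniform honest definitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Chernikov and Simon that NIP
theories have uniform honest definitions, and hence uniform definability of
types over finite sets. It consists of one separation of convex sets, a greedy
choice of finitely many points, and random sampling. Compactness, indiscernible
sequences and the $(p,q)$-theorem are not used. Separately, we observe that a
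recent construction of Chernikov yields a short proof of the version for a
single NIP formula, due to Bays, Kaplan and Simon.
\end{abstract}

\maketitle

\section*{Introduction}

If $\phi(x,y)$ is stable, then every trace $\phi(A,a)$ can be defined with
parameters from $A$, by a formula depending only on $\phi$. Chernikov and Simon
found what remains of this in an NIP theory \cite[Theorem 11]{CS15}. There is a
formula $\chi(x,t)$, again depending only on $\phi$, such that whenever
$|A|\geq2$, each finite part of $\phi(A,a)$ lies in a set
$\chi(A,b)\subseteq\phi(A,a)$ with $b$ from $A$. Such a $\chi$ is called a
\emph{uniform honest definition}. For finite $A$ one obtains uniform
definability of types over finite sets (UDTFS), which settled Laskowski's
conjecture for NIP theories.

Their proof has three layers. The first is the existence of non-uniform honest
definitions \cite{CS13}, obtained from finitely satisfiable types in a saturated
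extension of the pair $(M,A)$. The second is a compactness argument over all
pairs. The third is the $(p,q)$-theorem of Alon, Kleitman and Matou\v{s}ek
\cite{AK92,Mat04}, which rests on a fractional Helly theorem, linear programming
duality and $\varepsilon$-nets. The account in \cite[Chapter 6]{Sim15} keeps this
plan, with a direct proof of the required case of the $(p,q)$-theorem, and
\cite{LS13} gives a finitary version for compression schemes. Later proofs
assume NIP only for $\phi$, at the cost of further ingredients. Eshel and Kaplan
\cite{EK21} obtain UDTFS from the compression scheme of \cite{MY16} and the bound
on the recursive teaching dimension in \cite{CCT16}. Bays, Kaplan and Simon
\cite{BKS25} obtain uniform honest definitions by extending that bound to
infinite sets and using the $(p,q)$-theorem to write every $\phi$-type as a
rounded average of compressible types.

In Section 1 we prove the theorem of Chernikov and Simon directly, without
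passing through a non-uniform statement or a piercing theorem. Let $d$ be the VC
dimension of $\phi$. We try to separate a finite set $P\subseteq\phi(A,a)$ from
$N=\neg\phi(A,a)$, with a fixed margin, by a convex combination of formulas. If
this is impossible, then there is a measure on $P$ for which a random point can
always be replaced, at small cost, by a fixed point of $P$ or of $N$, whichever
we prefer. But $d+1$ random points omit some fixed $\phi$-pattern with
probability at least $2^{-(d+1)}$. Replacing them one at a time, we reach points
which omit the very pattern that $a$ realizes on them. So the convex combination
exists, and a vote among boundedly many of its terms is an honest definition.

The last step uses the approximation theorem of Vapnik and Chervonenkis, whose
short proof is included. What we quote is the Sauer--Shelah lemma with the basic
closure properties of NIP, Hoeffding's inequality, and the separating hyperplane
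theorem in $\R^{n}$. The device of following duality by sampling is taken from
Moran and Yehudayoff \cite{MY16}. Replacing coordinates one at a time is the
familiar hybrid argument, and here it does the work of the alternation argument
of \cite{CS13}. A related idea, inferring labels from the probability that a
random tuple is shattered, is due to Hanneke \cite{Han12}.

Section 2 is a supplement, not needed for the main theorem. There we recover the
stronger result of \cite{BKS25} from the same preliminaries and a construction
that Chernikov \cite{Che26} introduced for proper sample compression.

\section*{Preliminaries}

\subsection{VC dimension and NIP}

Let $T$ be a complete theory and $M$ any model of it. No saturation is needed,
and none of the constants or formulas below depends on $M$. We write
$\phi^{1}=\phi$, $\phi^{0}=\neg\phi$ and
$\phi(A,a)=\{c\in A^{|x|}:M\models\phi(c,a)\}$.

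Given $\phi(x,y)$, a set $W\subseteq M^{|y|}$ \emph{shatters} a finite set
$S\subseteq M^{|x|}$ if every subset of $S$ equals $S\cap\phi(M,b)$ for some
$b\in W$. The \emph{VC dimension} of $\phi$ is the supremum of the sizes of the
sets shattered by $M^{|y|}$. The formula is NIP if this is finite, and $T$ is NIP
if all formulas are. An \emph{instance} of a set $\Delta$ of formulas
$\delta(x,z)$ is a formula $\delta(x,b)$ with $\delta\in\Delta$ and $b$ from $M$.

\begin{fact}[{see \cite[Lemmas 2.9, 6.3 and 6.4]{Sim15}}]\label{fact:nip}
\leavevmode
\begin{enumerate}
\item NIP formulas are closed under Boolean combinations and under exchanging the
roles of the two tuples of variables.
\item (Sauer--Shelah) For every finite set $\Delta$ of NIP formulas
$\delta(x,z)$ there is $k$ such that any $r$ instances of $\Delta$ cut $M^{|x|}$
into at most $(r+1)^{k}$ non-empty cells. One can take for $k$ the sum of the VC
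dimensions of the formulas of $\Delta$ with their variables exchanged.
\end{enumerate}
\end{fact}

\subsection{Sampling}

We identify an instance with its characteristic function on $M^{|x|}$, so that we
can form convex combinations of instances. Averages are taken with repetitions
allowed, and distances between functions are in the supremum norm. The next lemma
is the approximation theorem of \cite{VC71}. We prove it by repeated thinning, as
is customary in discrepancy theory (compare \cite{MWW93}).

\begin{lem}\label{lem:sample}
Let $\Delta$ be a finite set of NIP formulas $\delta(x,z)$ and let $\eta>0$.
There is $m$ such that every convex combination $f$ of instances of $\Delta$ is
within $\eta$ of an average of $m$ of the instances occurring in $f$.
\end{lem}

\begin{proof}
Take $k$ from Fact \ref{fact:nip}(2). Choose $m\geq8$ so that $u=m^{-1/3}$ is at
most $\eta/3$ and $2(r^{2}+1)^{k}\exp(-2r^{1/3})<1$ for all $r\geq m$.

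Let $g$ be an average of $r^{2}$ instances, where $r\geq m$. Draw $r$ of them
uniformly and independently, and let $g'$ be their average. At each point $c$,
Hoeffding's inequality \cite{Hoe63} gives
$\Pr[\,|g'(c)-g(c)|>t\,]\leq2\exp(-2rt^{2})$ for all $t>0$. The $r^{2}$ instances
determine at most $(r^{2}+1)^{k}$ cells, and $g,g'$ are constant on each. By the
union bound with $t=r^{-1/3}$, some $g'$ is within $r^{-1/3}$ of $g$.

By rounding its weights, $f$ is within $u$ of an average of $m^{2^{j}}$ of its
instances, for some large $j$. Apply the previous paragraph with
$r=m^{2^{j-1}},\dots,m^{2},m$ in turn. As $u\leq1/2$, the total error is at most
$u+(u+u^{2}+u^{4}+\cdots)\leq3u\leq\eta$.
\end{proof}

\subsection{Separation of convex sets}

For a probability measure $\mu$ on a finite set $P$, write
$\E_{\mu}v=\sum_{p\in P}\mu(p)v(p)$. We use the following form of the minimax
theorem.

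\begin{lem}\label{lem:sep}
Let $P$ be finite and non-empty, let $K\subseteq\R^{P}$ be convex and non-empty,
and let $\gamma\in\R$. If no $v\in K$ has all its coordinates greater than
$\gamma$, then there is a probability measure $\mu$ on $P$ with
$\E_{\mu}v\leq\gamma$ for all $v\in K$.
\end{lem}

\begin{proof}
The convex sets $K$ and $O=(\gamma,\infty)^{P}$ are disjoint, so some non-zero
$\mu\in\R^{P}$ satisfies $\langle\mu,v\rangle\leq\langle\mu,w\rangle$ for all
$v\in K$ and $w\in O$. Since $\langle\mu,\cdot\rangle$ is bounded below on $O$,
no coordinate of $\mu$ is negative. Scale $\mu$ to have sum $1$ and let $w$ tend
to $(\gamma,\dots,\gamma)$.
\end{proof}

\section{Uniform honest definitions}

\subsection{Separation with a margin}

Fix a formula $\phi(x,y)$ of finite VC dimension $d$. For
$\epsilon=(\epsilon_{0},\dots,\epsilon_{d})\in\{0,1\}^{d+1}$, let
\[
\psi_{\epsilon}(x_{0},\dots,x_{d})=
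\neg\exists y\bigwedge_{i\leq d}\phi(x_{i},y)^{\epsilon_{i}}.
\]
Every tuple $(c_{0},\dots,c_{d})$ satisfies some $\psi_{\epsilon}$, since
otherwise the $c_{i}$ would be distinct and would form a shattered set. Let
$\Delta$ be the finite set of formulas $\delta(x,z)$ obtained from the
$\psi_{\epsilon}$ by taking one of the $x_{i}$ as $x$ and the other $d$ as $z$.
Put
\[
\gamma=\frac{1}{(d+2)\,2^{d+1}}.
\]

\begin{prop}\label{prop:margin}
Let $P\subseteq\phi(M,a)$ and $N\subseteq\neg\phi(M,a)$ be non-empty, with $P$
finite. Then some convex combination $f$ of instances of $\Delta$ with parameters
from $P\cup N$ satisfies
\[
\min_{P}f>\max_{N}f+\gamma.
\]
\end{prop}

\begin{proof}
Let $\mathcal{C}$ be the set of all these convex combinations. Each takes only
finitely many values, so the maximum over $N$ exists. Suppose that no
$f\in\mathcal{C}$ is as required. Then Lemma \ref{lem:sep} applies to the convex
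set
\[
K=\bigl\{(f(p)-s)_{p\in P}\;:\;f\in\mathcal{C},\ s\in\R,\ f\leq s\text{ on }N\bigr\}
\]
and gives a probability measure $\mu$ on $P$ with
$\E_{\mu}f\leq\max_{N}f+\gamma$ for all $f\in\mathcal{C}$. Trivially also
$\E_{\mu}f\leq\max_{P}f$. Writing $Q_{0}=N$ and $Q_{1}=P$, we get:
\begin{equation}\tag{$*$}
\text{for all $f\in\mathcal{C}$ and $e\in\{0,1\}$ there is $c\in Q_{e}$ with }
f(c)\geq\E_{\mu}f-\gamma.
\end{equation}

Let $X_{0},\dots,X_{d}$ be independent random points of $P$ with law $\mu$. They
always satisfy one of the $2^{d+1}$ formulas $\psi_{\epsilon}$, so we can fix
$\epsilon$ with
\[
\Pr[\psi_{\epsilon}(X_{0},\dots,X_{d})]\geq2^{-(d+1)}=(d+2)\gamma.
\]
We choose $c_{0}\in Q_{\epsilon_{0}},\dots,c_{d}\in Q_{\epsilon_{d}}$ in turn so
that, for each $i\leq d+1$,
\begin{equation}\tag{$**$}
\Pr[\psi_{\epsilon}(c_{0},\dots,c_{i-1},X_{i},\dots,X_{d})]\geq(d+2-i)\gamma.
\end{equation}
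This holds for $i=0$. If it holds for some $i\leq d$, consider
\[
f(x)=\Pr[\psi_{\epsilon}(c_{0},\dots,c_{i-1},x,X_{i+1},\dots,X_{d})].
\]
Expanding over the finitely many values of $X_{i+1},\dots,X_{d}$ shows that
$f\in\mathcal{C}$, and $\E_{\mu}f$ is the left side of $(**)$. So $(*)$ gives
$c_{i}\in Q_{\epsilon_{i}}$ for which $(**)$ holds at $i+1$.

At $i=d+1$ nothing is random any more and the probability is positive, so
$\psi_{\epsilon}(c_{0},\dots,c_{d})$ holds. But $c_{i}\in Q_{\epsilon_{i}}$ gives
$\phi(c_{i},a)^{\epsilon_{i}}$ for every $i\leq d$, contradicting the definition
of $\psi_{\epsilon}$.
\end{proof}

\subsection{Honest definitions and UDTFS}

It remains to sample from $f$.

\begin{thm}[{Chernikov--Simon \cite[Theorem 11]{CS15}}]\label{thm:main}
Suppose that $T$ is NIP. For every formula $\phi(x,y)$ there is a formula
$\chi(x,t)$ with the following property. Whenever $A\subseteq M\models T$,
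$|A|\geq2$, $a\in M^{|y|}$ and $A_{0}\subseteq A$ is finite, some
$b\in A^{|t|}$ satisfies
\[
\chi(A_{0},b)=\phi(A_{0},a)\qquad\text{and}\qquad\chi(A,b)\subseteq\phi(A,a).
\]
\end{thm}

\begin{proof}
Let $\Delta$ and $\gamma$ be as above. As $T$ is NIP, Lemma \ref{lem:sample}
applies to $\Delta$ with $\eta=\gamma/2$ and gives a number $m$.

Put $P=\phi(A_{0},a)$ and $N=\neg\phi(A,a)$. The two conditions say exactly that
$\chi(x,b)$ is true on $P$ and false on $N$. If $P$ or $N$ is empty, then
$x\neq x$ or $x=x$ does this. Otherwise take $f$ from Proposition
\ref{prop:margin}. It is within $\gamma/2$ of an average $g$ of $m$ instances
$\delta_{i}(x,b_{i})$ of $\Delta$ with parameters from $A$, and so
$\min_{P}g>\max_{N}g$. Hence, for $\ell=m\cdot\min_{P}g$, the formula
\[
\text{``at least $\ell$ of }\delta_{1}(x,b_{1}),\dots,\delta_{m}(x,b_{m})
\text{ hold''}
\]
is true on $P$ and false on $N$.

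In every case we have used an instance, with parameters from $A$, of one of
finitely many formulas $\chi_{1}(x,t'),\dots,\chi_{s}(x,t')$ which depend only on
$\phi$. Let
\[
\chi(x;t',u,v_{1},\dots,v_{s})=
\bigvee_{j=1}^{s}\bigl(u=v_{j}\wedge\chi_{j}(x,t')\bigr).
\]
Two distinct elements of $A$, substituted for $u$ and the $v_{j}$, suffice to
select any one $\chi_{j}$.
\end{proof}

The case $A_{0}=A$ is \cite[Theorem 15]{CS15}.

\begin{cor}[UDTFS]
Suppose that $T$ is NIP. For every $\phi(x,y)$ there is $\chi(x,t)$ such that
each set $\phi(A,a)$ with $2\leq|A|<\omega$ equals $\chi(A,b)$ for some $b$ from
$A$.
\end{cor}

\begin{rem}
The non-uniform theorem of \cite{CS13} is now a consequence rather than an
ingredient. By Theorem \ref{thm:main} and compactness, there are
$(M',A')\succ(M,A)$ and $b$ from $A'$ with $\chi(A,b)=\phi(A,a)$ and
$\chi(A',b)\subseteq\phi(A',a)$.
\end{rem}

\begin{rem}
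We used NIP only for $\phi$ and the formulas of $\Delta$, which matches the
refinement in \cite[Remark 16]{CS15}. The bound is explicit: with $k$ as in Fact
\ref{fact:nip}(2), the proof of Lemma \ref{lem:sample} allows
$m=O\bigl(\gamma^{-3}+(k+1)^{3}\log^{3}(k+2)\bigr)$.
\end{rem}

\section{The case of a single formula}

If only $\phi$ is NIP, then Lemma \ref{lem:sample} need not apply to $\Delta$.
One can instead sample tuples which witness shattering. The rank descent, the
shattering test and the vote among witnesses used below all come from
\cite[Sections 3.2 and 3.3]{Che26}. We add two observations. The test is
first-order over boundedly many points of $A$. Moreover, once it is made
one-sided, it needs maximality of the rank only on the finite set $P$, and this
gives honesty on all of $A$.

\begin{thm}[Bays--Kaplan--Simon \cite{BKS25}]
The conclusion of Theorem \ref{thm:main} holds for every NIP formula $\phi(x,y)$,
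with no assumption on $T$.
\end{thm}

\begin{proof}
Let $d$ be the VC dimension of $\phi$, let $n=2^{d}$, and put
\[
\rho(x;y,y_{1},\dots,y_{n})=
\bigwedge_{j=1}^{n}\bigl(\phi(x,y_{j})\leftrightarrow\phi(x,y)\bigr).
\]
By Fact \ref{fact:nip}(1), Lemma \ref{lem:sample} applies with $\eta=1/6$ both to
$\rho$ and to $\rho$ with its variables exchanged. Taking a common multiple, let
$m$ work for both.

Again put $P=\phi(A_{0},a)$ and $N=\neg\phi(A,a)$. For finite
$F\subseteq P\cup N$ let
\[
V_{F}=\{b\in M^{|y|}:\phi(c,b)\leftrightarrow\phi(c,a)\text{ for all }c\in F\},
\]
and let $\rk(F)$ be the largest size of a subset of $P$ shattered by $V_{F}$. As
$a\in V_{F}$, we have $0\leq\rk(F)\leq d$. Start with $F=\emptyset$, and keep
adding at most $m$ points at a time as long as this lowers the rank. We stop with
$|F|\leq dm$ and
\begin{equation}\tag{$\dagger$}
\rk(F\cup E)=\rk(F)\quad\text{for all }E\subseteq P\cup N\text{ with }|E|\leq m.
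\end{equation}

For $S\subseteq P$ of size $\rk(F)$, let $\theta_{S}(x)$ say that
$\{b\in V_{F}:\neg\phi(x,b)\}$ does not shatter $S$. This is a formula with
parameters from $F\cup S$, because $a$ enters only through the truth values of
$\phi(c,a)$ for $c\in F$. A \emph{witness} for such an $S$ is a tuple
$w\in(V_{F})^{n}$ whose entries shatter $S$.

\begin{claim*}
Let $w$ be a witness for $S$, and let $c\in P\cup N$ satisfy $\rho(c;a,w)$. Then
$\theta_{S}(c)$ holds if and only if $c\in P$.
\end{claim*}

Indeed, if $c\in N$, then all entries $b$ of $w$ satisfy $\neg\phi(c,b)$, so
$\theta_{S}(c)$ fails. If $c\in P$, then they all satisfy $\phi(c,b)$, and in
particular $c\notin S$. If $\theta_{S}(c)$ failed, $V_{F}$ would then shatter
$S\cup\{c\}\subseteq P$, contrary to $|S|=\rk(F)$. This proves the claim.

We look for $S_{1},\dots,S_{m}$ such that ``more than half of the
$\theta_{S_{i}}(x)$ hold'' is true on $P$ and false on $N$. Up to parameters,
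these formulas come from a finite list depending only on $\phi$, so we can then
finish as in Theorem \ref{thm:main}. As $P$ is finite, there are only finitely
many sequences $(S_{i})$. If each of them gave a wrong answer somewhere, a finite
non-empty $B\subseteq P\cup N$ would contain an error of each. So it suffices to
find a sequence which is correct on a given such $B$.

Let $\mu$ be a probability measure on $B$. Lemma \ref{lem:sample}, with the
variables exchanged, gives $c_{1},\dots,c_{m}\in B$ such that
$\E_{\mu}\rho(\cdot\,;a,w)$ is within $1/6$ of
$\frac{1}{m}\sum_{i}\rho(c_{i};a,w)$ for every $w$. By $(\dagger)$, some witness
$w$ has all its entries in $V_{F\cup\{c_{1},\dots,c_{m}\}}$, and for it
$\E_{\mu}\rho(\cdot\,;a,w)\geq5/6$. Since $\mu$ was arbitrary, Lemma
\ref{lem:sep} shows that some convex combination of instances $\rho(x;a,w)$, each
$w$ a witness, exceeds $2/3$ throughout $B$. Lemma \ref{lem:sample} now gives
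witnesses $w_{1},\dots,w_{m}$, for sets $S_{1},\dots,S_{m}$, such that every
$c\in B$ satisfies more than half of the $\rho(x;a,w_{i})$. By the claim, more
than half of the $\theta_{S_{i}}$ are correct at each $c\in B$.
\end{proof}

\end{document}
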